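\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{\bf Two-sample coverage by a variance bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take two independent uniform samples of comparable sizes in a smoothly bounded
region of $\R^d$, $d\ge2$, or in a polygon. Higgs, Penrose and Yang found the
asymptotic distribution, with an error bound, of the least radius at which
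balls around the first sample cover every point of the second sample $k$
times. We give a short proof of their theorems, and restore a second-order
term that is missing from the statement for $d=k=2$. The proof rests on a
variance bound for the uncovered volume, which needs only an interior cone
condition and applies directly to both binomial and Poisson samples.
Neither the Chen--Stein method nor de-Poissonization is used.
\end{abstract}

\section{Introduction}

This paper concerns the following coverage problem. We scatter $n$
transmitters at random in a region $A\subset\R^d$, and $m$ receivers at random
in a region $B\subset A$. How large must $r$ be for every receiver to have at
least $k$ transmitters within distance $r$? The least such $r$ is called the
{\em two-sample $k$-coverage threshold}.

If all of $B$ has to be covered, the limit laws are due to Hall \cite{Hall85}
and Janson \cite{Janson} when $B$ stays away from $\partial A$, and to Penrose
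\cite{Pen23} when $B=A$. Iyer and Yogeshwaran \cite{IY} treated the two-sample
problem on the torus, with $k=1$ and $m/n$ large. Higgs, Penrose and Yang
\cite{HPY} solved it for all $d\geq 2$ and $k$, in the presence of a boundary,
with an error of order $1/\log n$. Penrose and Yang \cite{PY} have obtained
parallel results for the largest nearest-neighbour link of a single sample.

The proof in \cite{HPY} applies the Chen--Stein method to Poisson samples and
then passes to samples of fixed size by a coupling. Its main geometrical input
is a lower bound on the volume in $A$ of one ball minus another, valid when
the centres are suitably ordered by distance from $\partial A$. That bound
takes a delicate case analysis for smooth boundaries, and polygons need a
further argument.

Our proof dispenses with these steps. Given the transmitters, the receivers
are covered independently, so it is enough to know the mean of the uncovered
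volume and to bound its variance. For the variance we need only that
{\em one or other} of the two differences of balls is large. This is a
statement about their symmetric difference, and it follows in a few lines from
polar coordinates in a cone, whatever the shape of the boundary. For the mean,
a single substitution gives one formula for all $d$ and $k$, from which each
theorem is read off.

Several ingredients are borrowed. The conditioning identity appears in the
discussion of simulations in \cite[Section 6]{HPY}, where it explains the sign
of the error and where the use of moments is suggested as a way to refine the
approximation. The mean and variance of the uncovered volume are classical
objects of study; see Hall \cite{Hall84}. The negative dependence of
multinomial counts goes back to Mallows \cite{Mallows}. In computing the mean
we follow \cite{HPY} in separating a boundary layer from the bulk and
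comparing $A$ with a tangent half-space. We prove everything we need from
these sources. Our numbered references to \cite{HPY} are to its arXiv version.

Here is the framework. Fix integers $d\ge2$ and $k\ge1$, a compact set
$A\subset\R^d$, and a Borel set $B\subset A$ of positive volume. Let $\X$ and
$\Y$ be independent samples of independent uniform points in $A$ and $B$
respectively. Fix $\tau>0$. We treat two models together.
\begin{itemize}
\item In the {\em binomial model}, $n\in\N$ and the sample sizes are $n$ and
$m=m(n)$, where $m/n\to\tau$.
\item In the {\em Poisson model}, $n>0$ is real and the sample sizes are
independent Poisson variables with means $n$ and $m=\tau n$.
\end{itemize}
In both cases put $\tau_n:=m/n$. Write $B_r(x)$ for the closed ball of radius
$r$ about $x$, and $\X(D)$ for the number of points of $\X$ in $D$. The
threshold is
\[
R_n:=\inf\{r>0:\X(B_r(y))\ge k\mbox{ for all }y\in\Y\}.
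\]
In \cite{HPY} it is denoted by $R_{n,m(n),k}(B)$ in the first model and by
$R'_{n,\tau n,k}(B)$ in the second.

We write $|D|$ for the volume of $D$ and $D^o$ for its interior, $\cH^{d-1}$
for $(d-1)$-dimensional Hausdorff measure, and $\theta_d$ for the volume of the
unit ball in $\R^d$. Set $|\partial A|:=\cH^{d-1}(\partial A)$ and
$f_0:=1/|A|$. Constants in $O(\cdot)$ and $\Theta(\cdot)$ may depend on the
fixed data, but not on $n$, $r$ or points of $A$.

\section{Statement of results}

As in \cite{HPY}, one of the following is assumed throughout.
\begin{itemize}
\item[A1:] $B=A=\overline{A^o}$, and $\partial A$ is $C^{1,1}$, that is,
locally a rotated graph of a function with Lipschitz gradient.
\item[A2:] $d=2$ and $B=A$ is a polygon, not necessarily convex.
\item[A3:] $\overline B\subset A^o$.
\end{itemize}
(Under A3 it is also assumed in \cite{HPY} that $B$ is Riemann measurable. We
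do not need this.) Define $T_n:=n\theta_df_0R_n^d$ and
\[
\alpha:=1-\frac1d,\qquad b:=k-2+\frac1d,\qquad
\sigma_A:=\frac{|\partial A|}{|A|^{\alpha}},\qquad
c_{d,k}:=\frac{(\theta_d/2)^{\alpha}\alpha^{b}}{(k-1)!\,\theta_{d-1}}.
\]
The three theorems below hold in both models, for each fixed $\beta\in\R$, as
$n\to\infty$.

\begin{theo}[No boundary effects]\label{t:int}
Under A3,
\begin{multline*}
\Pr[T_n-\log n-(k-1)\log\log n\le\beta]\\
=\exp\Big(-\frac{\tau_ne^{-\beta}}{(k-1)!}
\Big(1+\frac{(k-1)^2\log\log n}{\log n}\Big)\Big)+O\Big(\frac1{\log n}\Big).
\end{multline*}
\end{theo}

\begin{theo}[Single coverage in the plane]\label{t:plane}
Under A1 or A2, if $(d,k)=(2,1)$ then
\[
\Pr[T_n-\log n\le\beta]
=\exp\Big(-\tau_ne^{-\beta}
-\frac{\tau_n\pi^{1/2}\sigma_Ae^{-\beta/2}}{2(\log n)^{1/2}}\Big)
+O\Big(\frac1{\log n}\Big).
\]
\end{theo}

\begin{theo}[The remaining cases]\label{t:main}
Assume A1 or A2, and let
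\[
u_n:=\Pr[T_n-2\alpha\log n-2b\log\log n\le\beta].
\]
If $d\ge3$, or if $d=2$ and $k\ge3$, then
\begin{equation}\label{e:gen}
u_n=\exp\Big(-\tau_nc_{d,k}\sigma_Ae^{-\beta/2}
\Big(1+\frac{b^2\log\log n}{\alpha\log n}\Big)\Big)+O\Big(\frac1{\log n}\Big).
\end{equation}
If $d=k=2$, then
\begin{multline}\label{e:22}
u_n=\exp\Big(-\tau_ne^{-\beta}\Big(1+\frac{\log\log n}{\log n}\Big)
-\frac{\tau_n\pi^{1/2}\sigma_Ae^{-\beta/2}}{4}
\Big(1+\frac{\log\log n}{2\log n}\Big)\Big)\\
+O\Big(\frac1{\log n}\Big).
\end{multline}
\end{theo}

\noindent{\bf Remarks.}
1. These are Theorems 2.1--2.3 of \cite{HPY}, with one correction. For $d=k=2$
the statement there lacks the term $-\tau_ne^{-\beta}(\log\log n)/\log n$ in
the exponent of \eqref{e:22}. This term does not affect the limit law, but it
is too large to be absorbed in the $O(1/\log n)$ error. It is present in
\cite[Proposition 5.3]{HPY} and is dropped only in the final step there. Its
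one-sample counterpart appears in \cite[Theorem 1.1]{PY}.

2. For $d\ge3$ we also recover the sharper expansions described in the remarks
of \cite[Section 2]{HPY}, which have an explicit term in $1/\log n$ and error
$O((\log\log n/\log n)^2)$; see the end of Section \ref{s:proofs}. The proof of
Theorem \ref{t:int} also applies when $A=B$ is a flat torus.

\medskip
The strategy is as follows. Let $W$ be the proportion of $B$ that is covered
fewer than $k$ times by the balls of radius $r$ around $\X$. After the
deterministic estimates of Section \ref{s:prep}, we show in Section
\ref{s:prob} that $\Pr[R_n\le r]$ is close to $e^{-m\E W}$. In Section
\ref{s:proofs} we compute $\E W$ and substitute the relevant values of $r$.

\section{Preparatory results}\label{s:prep}

\subsection{Geometrical lemmas}

Put $a(x):=\dist(x,\partial A)$. We first recall two standard properties of
our regions.

\medskip
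\noindent{\bf (S)} {\em Under A1, the inward unit normal $\hat n_z$ is a
Lipschitz function of $z\in\partial A$, and for some $\rho>0$ the open balls
of radius $\rho$ about $z+\rho\hat n_z$ and $z-\rho\hat n_z$ lie in $A^o$ and
$A^c$ respectively, for all $z\in\partial A$.}

\medskip
Indeed, $\partial A$ is covered by finitely many charts in which $A$ has the
form $\{(w',w_d):w_d\ge\phi(w')\}$ with $\nabla\phi$ Lipschitz. Hence $\hat n$
is Lipschitz, and for $w$ near $z$,
\[
w_d-\phi(w')=(1+\|\nabla\phi(z')\|^2)^{1/2}\,(w-z)\cdot\hat n_z+O(\|w-z\|^2).
\]
The two balls are $\{w:\pm(w-z)\cdot\hat n_z>\|w-z\|^2/(2\rho)\}$, so for
small $\rho$ the left side is positive on the first and negative on the
second. It follows from (S) that for $0\le s<\rho$,
\begin{equation}\label{e:level}
\{x\in A:a(x)=s\}=\{z+s\hat n_z:z\in\partial A\},
\end{equation}
since the segment from $x$ to a nearest boundary point is normal to
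$\partial A$, and conversely the inner ball forces $a(z+s\hat n_z)=s$.

\medskip
\noindent{\bf (C)} {\em Under A1, A2 or A3, there are $\rho>0$ and caps $U_x$,
$x\in B$, of the unit sphere, all of the same positive angular radius, such
that $x+su\in A$ whenever $u\in U_x$ and $0\le s\le\rho$.}

\medskip
This is the interior cone condition. It is obvious under A3, and under A1 when
$a(x)\ge\rho$. For $x=z+a(x)\hat n_z$ with $a(x)<\rho$, the cap
$\{u:u\cdot\hat n_z\ge1/2\}$ gives a cone in the closure of the inner ball.
Under A2, triangulate $A$. A point $x$ of a triangle $\Delta$ has barycentric
coordinate at least $1/3$ at some vertex $z$, and then
$x+(\Delta-z)/3\subset\Delta$.

The next lemma is the key to the variance bound.

\begin{lemm}[Symmetric difference]\label{l:sym}
There is $c>0$ such that if $0<r\le\rho/2$, $x\in B$ and $\|y-x\|\le2r$, then
\[
|A\cap(B_r(x)\triangle B_r(y))|\ge c\,r^{d-1}\|y-x\|.
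\]
\end{lemm}

\begin{proof}
Write $y=x+he$ with $\|e\|=1$ and $0\le h\le 2r$. For $u\in U_x$ let
$\delta(u)$ be the distance from $x+ru$ to the sphere $\partial B_r(y)$. Then
\[
2r\ge\delta(u)=\big|\,\|ru-he\|-r\big|
=\frac{|h^2-2rh\,u\cdot e|}{\|ru-he\|+r}
\ge\frac h2\Big|u\cdot e-\frac h{2r}\Big|.
\]
The segment $\{x+su:|s-r|<\delta(u)/4\}$ lies in $A$, and is either wholly
inside or wholly outside $B_r(y)$. Exactly half of it is in $B_r(x)$, so half
of it is in the symmetric difference. As $s\ge r/2$ on the segment, polar
coordinates about $x$ give
\[
|A\cap(B_r(x)\triangle B_r(y))|
\ge\Big(\frac r2\Big)^{d-1}\frac h8
\int_{U_x}\Big|u\cdot e-\frac h{2r}\Big|\,du.
\]
After a rotation, $U_x$ is a fixed cap. Since $d\ge2$, the last integral is a
strictly positive continuous function of $(e,h/(2r))$. This pair ranges over a
compact set, so the integral is bounded away from zero.
\end{proof}

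For the mean we need to describe the boundary layer $M_r:=\{x\in A:a(x)<r\}$.
For $s\in[0,1]$, let $v(s)$ be the proportion of the unit ball lying in
$\{w:w_d\le s\}$. Thus
\begin{equation}\label{e:v}
v(0)=\tfrac12,\qquad v(1)=1,\qquad
v'(s)=(\theta_{d-1}/\theta_d)(1-s^2)^{(d-1)/2}.
\end{equation}

\begin{lemm}[Boundary layer]\label{l:layer}
Assume A1 or A2. There are sets $C_r\subset M_r$, empty under A1 and of area
$O(r^2)$ under A2, such that as $r\downarrow0$,
\begin{equation}\label{e:half}
|A\cap B_r(x)|=\theta_dr^d\big(v(a(x)/r)+O(r)\big),\qquad x\in M_r\setminus C_r.
\end{equation}
Moreover, uniformly over bounded Borel $\psi:[0,1]\to[0,\infty)$,
\begin{equation}\label{e:coarea}
\int_{M_r}\psi(a(x)/r)\,dx=(1+O(r))\,r|\partial A|\int_0^1\psi(s)\,ds.
\end{equation}
\end{lemm}

\begin{proof}
Let $S_s:=\{x\in A:a(x)=s\}$. The function $a$ is Lipschitz with
$\|\nabla a\|=1$ almost everywhere on $A$. By the coarea formula
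\cite[3.2.12]{Fed}, the left side of \eqref{e:coarea} therefore equals
$\int_0^r\psi(s/r)\cH^{d-1}(S_s)\,ds$. So for \eqref{e:coarea} it suffices that
\begin{equation}\label{e:area}
\cH^{d-1}(S_s)=(1+O(s))|\partial A|.
\end{equation}

Assume A1. The map $z\mapsto z+s\hat n_z$ changes distances by a factor
$1+O(s)$, so \eqref{e:level} gives \eqref{e:area}. For \eqref{e:half} we argue
as in \cite[Lemma 3.4]{HPY}. Write $x=z+a(x)\hat n_z$ and let
$H:=\{w:(w-z)\cdot\hat n_z\ge0\}$, so that
$|H\cap B_r(x)|=\theta_dr^dv(a(x)/r)$. A point
$w\in(A\triangle H)\cap B_r(x)$ is in neither of the balls in (S), so
$|(w-z)\cdot\hat n_z|\le2r^2/\rho$. Such points have total volume
$O(r^{d+1})$.

Assume A2. Choose $K>2$ so that, for small $r$, any disk of radius $2r$
centred further than $Kr$ from all corners meets at most one edge. Let $C_r$
consist of the points of $M_r$ within $Kr$ of a corner. For
$x\in M_r\setminus C_r$, the set $A$ agrees with a half-plane in $B_r(x)$, so
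\eqref{e:half} holds without error. Finally, $S_s$ is contained in the union
of the edges shifted inwards by $s$ and the circles of radius $s$ about the
corners. It includes all points of the shifted edges further than $Ks$ from
the corners. This gives \eqref{e:area}.
\end{proof}

\subsection{Integral asymptotics}

For $\lambda\ge0$ define
\[
F(\lambda):=e^{-\lambda}\sum_{j=0}^{k-1}\frac{\lambda^j}{j!},\qquad
G(\lambda):=\int_\lambda^\infty F(w)\,dw
=e^{-\lambda}\sum_{j=0}^{k-1}(k-j)\frac{\lambda^j}{j!}.
\]
Then $-F'(\lambda)=e^{-\lambda}\lambda^{k-1}/(k-1)!$, so $0\le-F'\le F\le G$.
As $\lambda\to\infty$,
\begin{align}
F(\lambda)&=\frac{e^{-\lambda}\lambda^{k-1}}{(k-1)!}
\Big(1+\frac{k-1}\lambda+O(\lambda^{-2})\Big),\label{e:F}\\
G(\lambda)&=\frac{e^{-\lambda}\lambda^{k-1}}{(k-1)!}
\Big(1+\frac{2(k-1)}\lambda+O(\lambda^{-2})\Big).\label{e:G}
\end{align}

\begin{lemm}\label{l:int}
As $\Lambda\to\infty$,
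\[
\Lambda v'(0)\int_0^1F(\Lambda v(s))\,ds=G(\Lambda/2)(1+O(\Lambda^{-2})).
\]
\end{lemm}

\begin{proof}
By \eqref{e:v}, $v'(0)=v'(s)+O(s^2)$. Substituting $w=\Lambda v(s)$ in the
term with $v'(s)$, we find that the left side is
\[
G(\Lambda/2)-G(\Lambda)+O\Big(\int_0^1\Lambda s^2F(\Lambda v(s))\,ds\Big).
\]
Since $-F'/F\to1$, we have $F(\lambda+w)\le e^{-w/2}F(\lambda)$ for all large
$\lambda$ and all $w\ge0$. By integration the same holds for $G$, so
$G(\Lambda)\le e^{-\Lambda/4}G(\Lambda/2)$. By concavity $v(s)\ge(1+s)/2$, so
$F(\Lambda v(s))\le e^{-\Lambda s/4}G(\Lambda/2)$. It remains to note that
$\int_0^\infty\Lambda s^2e^{-\Lambda s/4}\,ds=O(\Lambda^{-2})$.
\end{proof}

\section{Probability approximations}\label{s:prob}

From now on we write $L:=\log n$, and take $r=r_n$ such that
\[
\Lambda:=n\theta_df_0r^d=\Theta(L).
\]
In particular $r\to0$, and $\{R_n\le r\}=\{T_n\le\Lambda\}$. Define
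\[
V:=\{x\in B:\X(B_r(x))<k\},\qquad W:=|V|/|B|,\qquad p(x):=\Pr[x\in V].
\]

\begin{lemm}[Variance bound]\label{l:var}
In both models, $\Var(nW)=O(L^{1-d})\,\E[nW]$.
\end{lemm}

\begin{proof}
For Borel $D$ let $q(D):=\Pr[\X(D)<k]$. In both models,
\begin{equation}\label{e:tail}
q(D)\le2^k\,\E[2^{-\X(D)}]\le2^k\exp(-nf_0|A\cap D|/2),
\end{equation}
and for disjoint $D$ and $D'$,
\begin{equation}\label{e:neg}
\Pr[\X(D)<k,\ \X(D')<k]\le q(D)q(D').
\end{equation}
In the Poisson model \eqref{e:neg} is an equality. In the binomial model,
given $\X(D)=j$, the count $\X(D')$ is binomial with $n-j$ trials and a success
probability not depending on $j$. Hence $\Pr[\X(D')<k\mid\X(D)]$ is a
nondecreasing function of $\X(D)$. It is therefore nonpositively correlated
with the nonincreasing function ${\bf 1}\{\X(D)<k\}$, which is \eqref{e:neg}.

Let $x,y\in B$. If $\|x-y\|>2r$, then $\Pr[x,y\in V]\le p(x)p(y)$ by
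\eqref{e:neg}. Otherwise, \eqref{e:neg} gives both
\[
\Pr[x,y\in V]\le p(x)\,q(B_r(y)\setminus B_r(x))
\quad\mbox{and}\quad
\Pr[x,y\in V]\le p(y)\,q(B_r(x)\setminus B_r(y)).
\]
By Lemma \ref{l:sym}, one of these two differences meets $A$ in volume at
least $cr^{d-1}\|x-y\|/2$. Thus by \eqref{e:tail}, with $c':=cf_0/4$, we have
for all $x,y\in B$ that
\[
\Pr[x,y\in V]-p(x)p(y)\le2^k(p(x)+p(y))\exp(-c'nr^{d-1}\|x-y\|).
\]
Integrating over $B\times B$ and using symmetry,
\[
\Var W\le\frac{2^{k+1}}{|B|^2}\int_Bp(x)\,dx
\int_{\R^d}e^{-c'nr^{d-1}\|z\|}\,dz=O\big((nr^{d-1})^{-d}\big)\,\E W.
\]
Since $n(nr^{d-1})^{-d}=(nr^d)^{1-d}$, the result follows.
\end{proof}

\begin{lemm}[Reduction to the mean]\label{l:red}
In both models, if $\E[nW]=O(1)$ then
\[
\Pr[R_n\le r]=e^{-m\E W}+O(L^{1-d}).
\]
\end{lemm}

\begin{proof}
We have $R_n\le r$ exactly when $\Y$ misses $V$. Given $\X$, this has
probability $e^{-mW}$ in the Poisson model and $(1-W)^m$ in the binomial
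model. These differ by at most $mW^2e^{-mW}\le1/m$. Taylor's theorem for
$e^{-x}$ on $[0,\infty)$, about the point $m\E W$, gives
\[
0\le\E[e^{-mW}]-e^{-m\E W}\le\tfrac12\Var(mW).
\]
Now apply Lemma \ref{l:var}.
\end{proof}

\section{Proof of theorems}\label{s:proofs}

\subsection{The expected uncovered volume}

Define the interior and boundary terms
\[
\gamma^o_n:=nF(\Lambda),\qquad
\gamma^\partial_n:=\frac{|\partial A|}{\theta_{d-1}r^{d-1}}\,G(\Lambda/2),
\]
except that under A3 we set $\gamma_n^\partial:=0$.

\begin{prop}\label{p:mean}
Suppose $\gamma^o_n+\gamma^\partial_n=O(1)$. Then in both models
$\E[nW]=\gamma^o_n+\gamma^\partial_n+O(L^{-2})$. Consequently, by Lemma
\ref{l:red},
\begin{equation}\label{e:master}
\Pr[T_n\le\Lambda]=\exp\big(-\tau_n(\gamma^o_n+\gamma^\partial_n)\big)
+O(L^{1-d}+L^{-2}).
\end{equation}
\end{prop}

\begin{proof}
Let $\lambda(x):=nf_0|A\cap B_r(x)|\le\Lambda$. In the Poisson model,
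$p(x)=F(\lambda(x))$. In the binomial model the same holds up to a factor
$1+O(L^2/n)$, since for $j<k$ and $0\le\lambda\le\Lambda$,
\[
\binom nj\Big(\frac\lambda n\Big)^j\Big(1-\frac\lambda n\Big)^{n-j}
=\frac{e^{-\lambda}\lambda^j}{j!}\big(1+O(L^2/n)\big).
\]
So it suffices to estimate $(n/|B|)\int_BF(\lambda(x))\,dx$. Under A3 this
equals $\gamma_n^o$ for large $n$, and we are done.

Assume A1 or A2. On $A\setminus M_r$ we have $\lambda(x)=\Lambda$. By
\eqref{e:coarea} $|M_r|=O(r)$, so this set contributes $(1+O(r))\gamma_n^o$.

For $x\in M_r\setminus C_r$, \eqref{e:half} and the bound $|(\log F)'|\le1$
give
\[
F(\lambda(x))=(1+O(Lr))\,F(\Lambda v(a(x)/r)).
\]
For $x\in C_r$, both $\lambda(x)$ and $\Lambda v(a(x)/r)$ are at least a
positive constant times $L$, the former by (C). So both values of $F$ are
$O(n^{-\varepsilon})$ for some $\varepsilon>0$, while $n|C_r|=O(L)$. By
\eqref{e:coarea}, therefore,
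\[
nf_0\int_{M_r}F(\lambda(x))\,dx
=(1+O(Lr))\,nf_0r|\partial A|\int_0^1F(\Lambda v(s))\,ds
+O(Ln^{-\varepsilon}).
\]
Since $nf_0r=\Lambda v'(0)/(\theta_{d-1}r^{d-1})$, Lemma \ref{l:int} shows that
this is $\gamma_n^\partial+O(L^{-2})$.
\end{proof}

\subsection{Proof of Theorems \ref{t:int}, \ref{t:plane} and \ref{t:main}}

It remains to choose $\Lambda$ in \eqref{e:master}. Write $\ell:=\log\log n$.
Under A1 or A2 we have
$|\partial A|r^{1-d}=\sigma_A(n\theta_d/\Lambda)^\alpha$ and $b=k-1-\alpha$, so
by \eqref{e:G},
\begin{equation}\label{e:bdy}
\gamma_n^\partial=c_{d,k}\sigma_A\,n^\alpha e^{-\Lambda/2}
\Big(\frac\Lambda{2\alpha}\Big)^b
\Big(1+\frac{4(k-1)}\Lambda+O(L^{-2})\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:int}]
Take $\Lambda=L+(k-1)\ell+\beta$. By \eqref{e:F},
\begin{equation}\label{e:intexp}
\gamma_n^o=\frac{e^{-\beta}}{(k-1)!}
\Big(1+\frac{(k-1)^2\ell+(k-1)(1+\beta)}{L}+O(\ell^2/L^2)\Big).
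\end{equation}
Now use \eqref{e:master} with $\gamma_n^\partial=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plane}]
Take $\Lambda=L+\beta$, so that $\gamma_n^o=e^{-\beta}$. Here $\alpha=1/2$,
$b=-1/2$ and $c_{2,1}=\pi^{1/2}/2$. By \eqref{e:bdy},
$\gamma_n^\partial=\frac12\pi^{1/2}\sigma_Ae^{-\beta/2}L^{-1/2}+O(L^{-3/2})$,
and \eqref{e:master} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\Lambda=2\alpha L+2b\ell+\beta$. Then
$n^\alpha e^{-\Lambda/2}=L^{-b}e^{-\beta/2}$, so \eqref{e:bdy} becomes
\begin{equation}\label{e:bdyexp}
\gamma_n^\partial=c_{d,k}\sigma_Ae^{-\beta/2}
\Big(1+\frac{b^2\ell+b\beta/2+2(k-1)}{\alpha L}+O(\ell^2/L^2)\Big).
\end{equation}
By \eqref{e:F}, $\gamma_n^o=O(n^{2/d-1}L^{3-k-2/d})$. This is $O(L^{-2})$ if
$d\ge3$, and $O(L^{-1})$ if $d=2$ and $k\ge3$. In these cases \eqref{e:master}
gives \eqref{e:gen}.

If $d=k=2$, then $\Lambda=L+\ell+\beta$, so
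$\gamma_n^o=e^{-\beta}(1+\ell/L)+O(L^{-1})$ by \eqref{e:intexp}. Since
$c_{2,2}=\pi^{1/2}/4$ and $b^2/\alpha=1/2$, \eqref{e:bdyexp} and
\eqref{e:master} give \eqref{e:22}.
\end{proof}

When $d\ge3$ the error in \eqref{e:master} is $O(L^{-2})$. Keeping all the
displayed terms of \eqref{e:intexp} and \eqref{e:bdyexp} then gives the sharper
expansions of Remark 2, with error $O(\ell^2/L^2)$.

\end{document}
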